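\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{times}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\chv}{\operatorname{ch-s}}
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\AT}{\operatorname{AT}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{{\bf Tight Bounds on Subspace Choosability\\ in Terms of Average Degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
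The subspace choice number of a graph over a field is the least $k$ such that, whenever each vertex is given a $k$-dimensional subspace of a common space, one can select nonzero vectors from these subspaces that are orthogonal along every edge.
Chawin and Haviv (Electron. J. Comb.,~2022) proved that this parameter is $\Omega(\sqrt{d/\ln d})$ for graphs of average degree $d$.

We show that it is at least $\lceil d/2 \rceil+1$ over every infinite field, and that this is optimal.
Over finite fields we prove that it exceeds $d/2$, which is optimal up to an additive one, and we show that the bound $\lceil d/2 \rceil+1$ fails over each of them.
We also bound the complex subspace choice number by the Alon--Tarsi number. This yields its exact value for all bipartite graphs, and in particular determines the least $m$ for which $K_{k,m}$ is not $k$-subspace choosable over $\C$.
\end{abstract}

\section{Introduction}

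In {\em list coloring}, introduced by Vizing~\cite{Vizing76} and by Erd\H{o}s, Rubin, and Taylor~\cite{ERT79}, each vertex of a graph $G$ comes with a list of colors, and one seeks a proper coloring that respects the lists.
The {\em choice number} $\ch(G)$ is the least list size that guarantees such a coloring.
Unlike the chromatic number, it is forced to be large by density alone.
Alon~\cite{Alon00} proved that graphs of average degree $d$ have choice number $\Omega(\log d)$, and Saxton and Thomason~\cite{SaxtonT15} obtained the asymptotically optimal bound $(1+o(1)) \cdot \log_2 d$.

{\em Orthogonal representations}, which go back to Lov\'asz~\cite{Lovasz79}, replace colors by nonzero vectors and distinctness by orthogonality.
Haynes, Park, Schaeffer, Webster, and Mitchell~\cite{HaynesPSWM10} combined the two notions by letting subspaces play the role of lists. We use the terminology of Chawin and Haviv~\cite{ChawinH22}.

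\begin{definition}
Let $G=(V,E)$ be a graph, $\Fset$ a field, and $f$ a function from $V$ to the positive integers.
An {\em $f$-subspace assignment} consists of subspaces $W_v \subseteq \Fset^t$, $v \in V$, with $\dim(W_v)=f(v)$, where $t$ is arbitrary.
A {\em valid choice} for it consists of nonzero vectors $x_v \in W_v$ with $\langle x_u,x_v \rangle=0$ for all $\{u,v\} \in E$.
We call $G$ {\em $f$-subspace choosable} over $\Fset$ if every $f$-subspace assignment has a valid choice.
The {\em subspace choice number} $\chv(G,\Fset)$ is the least $k$ for which this holds with the constant function $k$.
\end{definition}
\noindent
Here $\langle x,y \rangle = \sum_i x_i \overline{y_i}$, where the bar denotes conjugation over $\C$ and the identity over all other fields. Graphs are finite and simple.

Let $\mad(G)$ be the maximum average degree of a subgraph of $G$.
Choosing the vectors greedily shows that $\chv(G,\Fset)$ is at most the degeneracy of $G$ plus one, and hence at most $\mad(G)+1$ (see~\cite{HaynesPSWM10,ChawinH22}).
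In the other direction, Chawin and Haviv~\cite{ChawinH22} proved that
\[ \chv(G,\Fset) = \Omega \big ( \sqrt{d/\ln d} \big ) \]
for every field and every graph of average degree $d>1$.
They removed the logarithm for certain complete multipartite graphs, and showed that their method cannot give more than $O(\sqrt{\Delta})$ for graphs of maximum degree $\Delta$.
To our knowledge, no better general lower bound has been obtained since.

\subsection{Our Contribution}

Our main result is a linear lower bound with the optimal constant. For a prime power $q$, put
\[ \alpha_q = \sum_{j=2}^{\infty} \frac{1}{q^j-1} \qquad \mbox{and} \qquad \beta_q = \log_q \frac{q}{q-1}, \]
and note that $\alpha_q>0$ and $\beta_q \leq 1$.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with average degree $d$ and maximum degree $\Delta$, and let $\Fset$ be a field.
\begin{enumerate}
\item\label{itm:large} If $\Fset$ is infinite, or more generally if $|\Fset| \geq \Delta$, then $\chv(G,\Fset) \geq \lceil d/2 \rceil+1$.
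\item\label{itm:finite} If $\Fset$ is finite of size $q$, then $\chv(G,\Fset) > d/2+1-\beta_q$.
\end{enumerate}
In particular, $\chv(G,\Fset) \geq \lfloor d/2 \rfloor+1$ over every field.
\end{theorem}

The graph $K_{k,m}$ is $k$-degenerate, so its subspace choice number is at most $k+1$, and its average degree tends to $2k$ as $m$ grows.
Hence Item~\ref{itm:large} is optimal: over every infinite field, the supremum of the average degrees of the $(k+1)$-subspace choosable graphs is exactly $2k$.
Applying the theorem to a densest subgraph gives
\[ \tfrac{1}{2} \cdot \mad(G) < \chv(G,\Fset) \leq \mad(G)+1 \]
for every graph and every field. The subspace choice number is thus determined up to a factor of two by the density of the graph. The upper bound is attained by complete graphs over $\R$ and $\C$.

The proof rests on the observation that subspace assignments can place an arbitrary bilinear form on every edge.
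For large fields we use forms of rank one, which combine two ingredients of~\cite{ChawinH22}: coordinates indexed by edges, and a Vandermonde counting argument applied there to $K_{k,m}$.
For finite fields we use random forms, in analogy with the random matchings in Bernshteyn's lower bound for correspondence coloring~\cite{Bernshteyn16}.

One might expect the bound $\lceil d/2 \rceil+1$ to hold over all fields. We show that it is false over every finite field.

\begin{theorem}\label{thm:dense}
Let $\Fset$ be a finite field of size $q$, and let $0<\alpha<\alpha_q$.
For every sufficiently large integer $k$, there is a bipartite graph $G$ with average degree at least $2(k-1+\alpha)$ such that $\chv(G,\Fset) \leq k$.
\end{theorem}
\noindent
So a correction term is necessary in Item~\ref{itm:finite} of Theorem~\ref{thm:main}, and its best value lies between $\alpha_q$ and $\beta_q$.
We do not determine this value. For the binary field the two constants are $0.606\ldots$ and $1$, and for large $q$ they are asymptotic to $1/q^2$ and $1/(q \ln q)$.
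To describe what remains open, write $d/2=n+\theta$ with $n$ an integer and $0<\theta<1$, and consider the minimum of $\chv(G,\Fset)$ over graphs of average degree at least $d$.
It equals $n+2$ if $\Fset$ is infinite or $\theta \geq \beta_q$, and it equals $n+1$ if $\theta<\alpha_q$ is fixed and $n$ is large. In all other cases it is one of these two numbers.

We next show that in two natural settings, the lower bound is the exact answer for every graph under consideration.
Recall that the {\em Alon--Tarsi number} $\AT(G)$ is the least $k$ such that the graph polynomial $\prod_{\{u,v\} \in E}(z_u-z_v)$ has a monomial, with nonzero coefficient, whose exponents are all smaller than $k$. Alon and Tarsi~\cite{AlonT92} proved that $\ch(G) \leq \AT(G)$.

\begin{theorem}\label{thm:exact}
Every graph $G$ satisfies $\chv(G,\C) \leq \AT(G)$. Moreover,
\[ \chv(G,\Fset) = \lceil \mad(G)/2 \rceil+1 \]
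in each of the following cases.
\begin{enumerate}
\item $\Fset=\C$ and $G$ is bipartite.
\item $\Fset$ is algebraically closed, orthogonality is defined by the bilinear form $\sum_i x_i y_i$, and $G$ is arbitrary.
\end{enumerate}
\end{theorem}
\noindent
Since $\mad(G)$ can be computed by network flows, the complex subspace choice number of a bipartite graph is computable in polynomial time. Over $\R$ and over finite fields, the same task is $\NP$-hard~\cite{ChawinH22}.

The upper bounds in Theorem~\ref{thm:exact} use a standard argument with characteristic classes. The version with conjugated variables follows Kiem, Kye, and Na~\cite{KiemKN15}, who applied it to product vectors in quantum information.
Complex bilinear systems on bipartite graphs also arise in interference alignment, where a count of equations and variables is known to decide generic solvability in the single-beam case~\cite{YetisGJK10,RazaviyaynLL12}. After the translation of Section~\ref{sec:forms}, the first case of Theorem~\ref{thm:exact} is essentially that criterion.

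Finally, let $m(k,\Fset)$ be the least $m$ with $\chv(K_{k,m},\Fset)=k+1$.
It was shown in~\cite{ChawinH22} that $m(k,\Fset)=\Omega(k \log k)$, and that $m(k,\Fset) \leq k^2-k+1$ if $|\Fset| \geq k^2-k+1$. For smaller fields, the upper bounds given there are at least exponential in $k$.
We close the gap over $\C$ and obtain a quadratic upper bound over all fields.

\begin{theorem}\label{thm:m}
For every $k \geq 1$, it holds that $m(k,\C)=k^2-k+1$, and that $m(k,\Fset) \leq 3k^2$ for every field $\Fset$.
\end{theorem}

\subsection{Outline}
Section~\ref{sec:forms} translates systems of bilinear forms into subspace assignments.
We prove Theorem~\ref{thm:main} in Section~\ref{sec:degree}, and we construct the graphs of Theorem~\ref{thm:dense} in Section~\ref{sec:dense}.
Section~\ref{sec:AT} contains the proof of Theorem~\ref{thm:exact}, and Section~\ref{sec:bipartite} that of Theorem~\ref{thm:m}.

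\section{Subspace Assignments and Bilinear Forms}\label{sec:forms}

In this section we show that the constraints on different edges can be prescribed independently.
Throughout the paper we fix an arbitrary orientation of the graph, and write $e=(u,v)$ for an edge directed from $u$ to $v$.
We freely use the facts that $f$-subspace choosability passes to subgraphs, and that it yields a valid choice from any subspaces of dimensions at least $f(v)$.

\begin{lemma}\label{lemma:forms}
Let $G=(V,E)$ be $f$-subspace choosable over $\Fset$, and for every edge $e=(u,v)$ let $M_e \in \Fset^{f(u) \times f(v)}$ be a matrix.
Then there are nonzero vectors $x_v \in \Fset^{f(v)}$, $v \in V$, such that
\begin{equation}\label{eq:system}
x_u^T M_e \overline{x_v}=0 \qquad \mbox{for every edge } e=(u,v).
\end{equation}
\end{lemma}

\begin{proof}
Consider a coordinate space with a block of $f(v)$ coordinates for every vertex $v$, and a further block of $f(v)$ coordinates for every edge $(u,v)$.
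For a vertex $w$ and a vector $x \in \Fset^{f(w)}$, define $\varphi_w(x)$ as follows.
It equals $x$ on the block of $w$ and on the block of every edge entering $w$. It equals $M_e^T x$ on the block of every edge $e$ leaving $w$. It is zero elsewhere.

The map $\varphi_w$ is linear, and the block of $w$ makes it injective. Its image $W_w$ therefore has dimension $f(w)$.
For an edge $e=(u,v)$, the only block used by both $\varphi_u$ and $\varphi_v$ is that of $e$, because $G$ is simple. Hence
\[ \langle \varphi_u(x),\varphi_v(y) \rangle = \langle M_e^T x,y \rangle = x^T M_e \overline{y}. \]
The preimages of a valid choice for the assignment $(W_w)_{w \in V}$ thus satisfy~\eqref{eq:system}.
\end{proof}

\section{Subspace Choosability and Average Degree}\label{sec:degree}

In this section we prove Theorem~\ref{thm:main}. We do so in a more general form, in which the dimensions may vary from vertex to vertex.

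\subsection{Large Fields}

\begin{theorem}\label{thm:large}
Let $G=(V,E)$ be a graph with maximum degree $\Delta$, and let $\Fset$ be a field with at least $\Delta$ elements.
If $G$ is $f$-subspace choosable over $\Fset$, then
\[ |E| \leq \sum_{v \in V}(f(v)-1). \]
\end{theorem}

\begin{proof}
For every vertex $v$, label the edges $e$ incident with $v$ by distinct elements $\gamma_{v,e} \in \Fset$, and put
\[ a_{v,e} = \big (1,\gamma_{v,e},\gamma_{v,e}^2,\ldots,\gamma_{v,e}^{f(v)-1} \big )^T. \]
Apply Lemma~\ref{lemma:forms} with $M_e = a_{u,e} \cdot \overline{a_{v,e}}^{\,T}$ for $e=(u,v)$.
View each of the resulting vectors $x_v$ as the coefficient vector of a nonzero polynomial $p_v$ of degree at most $f(v)-1$.
Then~\eqref{eq:system} reads
\[ p_u(\gamma_{u,e}) \cdot \overline{p_v(\gamma_{v,e})} = 0. \]
So every edge $e$ has an endpoint $w$ for which $\gamma_{w,e}$ is a root of $p_w$, and we charge $e$ to such an endpoint.
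The labels at $w$ are distinct, so at most $f(w)-1$ edges are charged to $w$. Summing over the vertices gives the bound.
\end{proof}

\subsection{Finite Fields}

\begin{theorem}\label{thm:finite}
If a graph $G=(V,E)$ is $f$-subspace choosable over a finite field $\Fset$ of size $q$, then
\[ q^{|E|} \leq \prod_{v \in V} \frac{q^{f(v)}-1}{q-1}. \]
\end{theorem}

\begin{proof}
Choose the matrices $M_e$ uniformly and independently at random.
Whether a tuple $(x_v)_{v \in V}$ of nonzero vectors satisfies~\eqref{eq:system} depends only on the lines that they span, and the number of tuples of lines is the product in the statement.
For fixed nonzero $x$ and $y$, the map $M \mapsto x^T M y$ is a nonzero linear functional, so it vanishes with probability $1/q$.
A fixed tuple therefore satisfies~\eqref{eq:system} with probability $q^{-|E|}$.
By Lemma~\ref{lemma:forms}, some tuple satisfies~\eqref{eq:system} for every outcome. The expected number of satisfying tuples of lines is thus at least $1$, which is the required inequality.
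\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=\chv(G,\Fset)$, and recall that $|E|/|V|=d/2$.
If $|\Fset| \geq \Delta$, then Theorem~\ref{thm:large} gives $d/2 \leq k-1$, and Item~\ref{itm:large} follows as $k$ is an integer.
If $|\Fset|=q$, then Theorem~\ref{thm:finite} gives
\[ \frac{d}{2} \leq \log_q \frac{q^k-1}{q-1} < k-\log_q(q-1) = k-1+\beta_q, \]
which is Item~\ref{itm:finite}. In both cases $k>d/2$, and the last assertion follows.
\end{proof}

\section{Dense Subspace Choosable Graphs over Finite Fields}\label{sec:dense}

In this section we prove Theorem~\ref{thm:dense}. Throughout, $\Fset$ is a finite field of size $q$.

The idea is to improve on the greedy procedure.
Choosing a vector for one vertex usually lowers by one the dimension available to a neighbor.
Over a finite field, however, a random vector is orthogonal to a given $j$-dimensional subspace with probability at least $q^{-j}$, and then no dimension is lost.
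A vertex of very large degree can collect these savings at a negligible cost. This is the averaging behind the Plotkin bound for codes~\cite{Plotkin60}.

We need the savings for all values of $j$ at once. The next lemma obtains them by an increment argument, in the spirit of arithmetic regularity~\cite{Green05}.

\begin{lemma}\label{lemma:hitting}
For every integer $r \geq 2$ and every $\epsilon>0$ there is an integer $L \geq 1$ with the following property.
Let $X$ be a vector space over $\Fset$ of finite dimension at least $L$. For each $2 \leq j \leq r$, let $(K_v)_{v \in S_j}$ be a finite indexed family of subspaces of $X$ of codimension at most $j$.
Then there is a nonzero $x \in X$ such that for every $j$,
\[ |\{ v \in S_j : x \in K_v \}| \geq (q^{-j}-\epsilon) \cdot |S_j|. \]
\end{lemma}

\begin{proof}
Put $\eta=\epsilon^2/(2r)$ and $L=\lceil r^2/\eta \rceil+2$. We ignore the indices $j$ for which $S_j$ is empty.
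Let $\phi_j(x)$ be the fraction of $v \in S_j$ with $x \in K_v$.
For a subspace $Y \subseteq X$, write $\Exp_Y$ and $\Var_Y$ for the expectation and variance with respect to a uniformly random vector of $Y$.

The codimension of $K_v \cap Y$ in $Y$ cannot increase when $Y$ is replaced by a subspace, so the density $|K_v \cap Y|/|Y|$ cannot decrease.
As $\Exp_Y[\phi_j]$ is the average of these densities over $v \in S_j$, it cannot decrease either. In particular, $\Exp_Y[\phi_j] \geq \Exp_X[\phi_j] \geq q^{-j}$.

The variance of $\phi_j$ is the average of its covariances with the indicator functions of the subspaces $K_v$, that is,
\[ \Var_Y[\phi_j] = \frac{1}{|S_j|} \sum_{v \in S_j} \frac{|K_v \cap Y|}{|Y|} \cdot \big ( \Exp_{K_v \cap Y}[\phi_j]-\Exp_Y[\phi_j] \big ). \]
Hence, if $\Var_Y[\phi_j]>\eta$, then $\Exp_{K_v \cap Y}[\phi_j] > \Exp_Y[\phi_j]+\eta$ for some $v \in S_j$.

Start with $Y=X$. As long as some $j$ has $\Var_Y[\phi_j]>\eta$, replace $Y$ by $K_v \cap Y$ for such a $v$.
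Each step lowers $\dim(Y)$ by at most $r$, and raises $\sum_j \Exp_Y[\phi_j]$ by more than $\eta$.
This sum lies in $[0,r]$, so there are at most $r/\eta$ steps.
We end with a subspace $Y$ of dimension at least $2$ on which all the variances are at most $\eta$.

Pick $x \in Y$ uniformly at random. By Chebyshev's inequality, for each $j$ the probability that $\phi_j(x)<q^{-j}-\epsilon$ is at most $\eta/\epsilon^2=1/(2r)$. The probability that $x=0$ is at most $1/4$.
These probabilities add up to less than $1$, so the required vector exists.
\end{proof}

We now construct a graph that violates the inequality of Theorem~\ref{thm:large} by an amount proportional to its number of vertices.

\begin{lemma}\label{lemma:gadget}
For every $0<\alpha<\alpha_q$, there are a complete bipartite graph $H$ and a function $f$ such that $H$ is $f$-subspace choosable over $\Fset$ and
\begin{equation}\label{eq:excess}
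|E(H)|-\sum_{v \in V(H)}(f(v)-1) > \alpha \cdot |V(H)|.
\end{equation}
\end{lemma}

\begin{proof}
Since $q^{-j}/(1-q^{-j})=1/(q^j-1)$, there are an integer $r \geq 2$ and rational numbers $0<p_j<q^{-j}$, $2 \leq j \leq r$, such that $\sum_{j=2}^{r} p_j/(1-p_j)>\alpha$.
Let $L$ be given by Lemma~\ref{lemma:hitting} for this $r$ and for $\epsilon=\min_j (q^{-j}-p_j)$.

Consider the Markov chain on $\{1,\ldots,r\}$ that starts at $r$. From a state $j \geq 2$, it stays put with probability $p_j$ and otherwise moves to $j-1$. The state $1$ is absorbing.
Let $\pi_i(j)$ be the probability of being at $j$ after $i$ steps.
The expected time spent at a state $j \geq 2$ is $1/(1-p_j)$, so
\[ \sum_{i=0}^{\infty}(1-\pi_i(1)) = \sum_{j=2}^{r}\frac{1}{1-p_j} = r-1+\sum_{j=2}^{r}\frac{p_j}{1-p_j}. \]
We can therefore fix an integer $s$ for which
\[ \gamma := \sum_{i=0}^{s-1}(1-\pi_i(1))-(r-1) > \alpha. \]
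Choose a positive integer $m$ such that all the numbers $m \pi_i(j)$ and $m p_j \pi_i(j)$ with $i \leq s$ are integers, and large enough that $\gamma m-s(L-1)>\alpha(m+s)$.

Let $H=K_{s,m}$, with left vertices $u_0,\ldots,u_{s-1}$. Put $f(u_i)=L+m \pi_i(1)$, and put $f(v)=r$ for every right vertex $v$.
The left-hand side of~\eqref{eq:excess} is
\[ sm-m(r-1)-\sum_{i=0}^{s-1}\big (L-1+m \pi_i(1) \big ) = \gamma m-s(L-1), \]
so~\eqref{eq:excess} holds.

It remains to find a valid choice for a given $f$-subspace assignment $(W_v)$.
We choose vectors for $u_0,\ldots,u_{s-1}$ in this order, and keep a nonzero subspace $W'_v \subseteq W_v$ for every right vertex $v$. After $i$ vectors have been chosen, we require that
\begin{itemize}
\item every $W'_v$ is orthogonal to these $i$ vectors, and
\item for each $1 \leq j \leq r$, the set $S_j$ of right vertices with $\dim(W'_v)=j$ has size exactly $m \pi_i(j)$.
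\end{itemize}
For $i=0$, both conditions hold with $W'_v=W_v$.

Suppose that they hold for some $i<s$. Let $X$ consist of the vectors of $W_{u_i}$ that are orthogonal to $W'_v$ for all $v \in S_1$. Then $\dim(X) \geq f(u_i)-|S_1|=L$.
For $v \in S_j$ with $j \geq 2$, the subspace $K_v=X \cap (W'_v)^\perp$ has codimension at most $j$ in $X$.
By Lemma~\ref{lemma:hitting}, there is a nonzero $x \in X$ that, for every $j \geq 2$, is orthogonal to $W'_v$ for at least $p_j |S_j|$ vertices $v \in S_j$. We choose $x$ for $u_i$.

Leave $W'_v$ unchanged for all $v \in S_1$ and, for each $j \geq 2$, for exactly $p_j|S_j|$ of the vertices $v \in S_j$ whose subspace is orthogonal to $x$.
For every other $v \in S_j$, replace $W'_v$ by a $(j-1)$-dimensional subspace of $W'_v \cap x^\perp$.
The sizes of the sets $S_j$ then change according to the transition rule of the chain, so both conditions hold for $i+1$.

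Once all left vertices have vectors, we give each right vertex $v$ any nonzero vector of $W'_v$. This is a valid choice.
\end{proof}

To complete the construction, we make the dimensions equal by adding a few vertices that are shared by many copies of $H$.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Take $H$ and $f$ from Lemma~\ref{lemma:gadget}, and let $k$ be any integer with $k \geq \max_v f(v)$.
Form a bipartite graph $G$ from $N$ disjoint copies of $H$ by adding $k$ new vertices to each side, and joining every copy of a vertex $v$ to $k-f(v)$ of the new vertices on the opposite side.

Given a $k$-subspace assignment for $G$, choose arbitrary nonzero vectors for the new vertices, which are pairwise non-adjacent.
Every copy of $v$ is left with a subspace of dimension at least $f(v)$, so the choice extends to each copy of $H$. Hence $\chv(G,\Fset) \leq k$.

The graph $G$ has $N \cdot |V(H)|+2k$ vertices and $N \cdot b$ edges, where, by~\eqref{eq:excess},
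\[ b = |E(H)|+\sum_{v \in V(H)}(k-f(v)) > (k-1+\alpha) \cdot |V(H)|. \]
For large $N$, its average degree therefore exceeds $2(k-1+\alpha)$.
\end{proof}

\section{Subspace Choosability and the Alon--Tarsi Number}\label{sec:AT}

In this section we prove Theorem~\ref{thm:exact}. For a graph $G=(V,E)$, define polynomials with integer coefficients by
\[ P_G=\prod_{(u,v) \in E}(z_u-z_v) \qquad \mbox{and} \qquad Q_G=\prod_{(u,v) \in E}(z_u+z_v). \]
Call a monomial {\em $f$-bounded} if its degree in $z_v$ is at most $f(v)-1$ for every $v$.

We use the following standard facts. They hold for continuous complex vector bundles and integral cohomology~\cite[\S9 and \S14]{MilnorS74}, and also for algebraic vector bundles and the Chow ring over an algebraically closed field~\cite[Chapters~3 and~8]{Fulton98}.
Let $Y=\prod_{v \in V}\mathbb{P}(W_v)$ be a product of projective spaces with $\dim(W_v)=f(v) \geq 1$, and let $\mathcal{L}_v$ be the pullback to $Y$ of the tautological line bundle of $\mathbb{P}(W_v)$.
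\begin{itemize}
\item The cohomology ring, respectively the Chow ring, of $Y$ is $\Z[z_v : v \in V]/(z_v^{f(v)} : v \in V)$, where $z_v=-c_1(\mathcal{L}_v)$.
\item The first Chern class $c_1$ of line bundles is additive under tensor products. It changes sign under duality and, for complex bundles, under conjugation.
\item If line bundles $\mathcal{N}_1,\ldots,\mathcal{N}_\ell$ on $Y$ have sections with no common zero, then $\prod_i c_1(\mathcal{N}_i)=0$. Indeed, this product is the top Chern class of their direct sum, which has a nowhere vanishing section.
\end{itemize}

\begin{lemma}\label{lemma:chern}
Let $G=(V,E)$ be a graph, and let $f$ be a function from $V$ to the positive integers.
\begin{enumerate}
\item\label{itm:P} If some $f$-bounded monomial has a nonzero coefficient in $P_G$, then $G$ is $f$-subspace choosable over $\C$.
\item\label{itm:Q} If some $f$-bounded monomial has a nonzero coefficient in $Q_G$, then $G$ is $f$-subspace choosable, with respect to the bilinear form, over every algebraically closed field.
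\end{enumerate}
\end{lemma}

\begin{proof}
Let $(W_v)$ be an $f$-subspace assignment with no valid choice, and put $Y=\prod_v \mathbb{P}(W_v)$.

In the setting of Item~\ref{itm:P}, the expression $\langle x_u,x_v \rangle$ is linear in $x_u$ and conjugate-linear in $x_v$.
For every edge $(u,v)$, it thus defines a continuous section of the line bundle $(\mathcal{L}_u \otimes \overline{\mathcal{L}_v})^*$, whose first Chern class is $z_u-z_v$.
A common zero of these sections would be a valid choice, so there is none. Hence $P_G$ lies in the ideal generated by the powers $z_v^{f(v)}$. This means that every $f$-bounded monomial has coefficient zero in $P_G$, contrary to the assumption.

In the setting of Item~\ref{itm:Q}, the inner product defines an algebraic section of $(\mathcal{L}_u \otimes \mathcal{L}_v)^*$, whose first Chern class is $z_u+z_v$. The same argument applies to $Q_G$ in the Chow ring.
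\end{proof}

We combine the lemma with a theorem of Hakimi~\cite{Hakimi65}: given nonnegative integers $g(v)$, a graph has an orientation in which every vertex $v$ has outdegree at most $g(v)$ if and only if $|E(H)| \leq \sum_{v \in V(H)}g(v)$ for each of its subgraphs $H$.
The sign argument for bipartite graphs below is that of Alon and Tarsi~\cite{AlonT92}.

\begin{theorem}\label{thm:criterion}
In each of the two cases of Theorem~\ref{thm:exact}, the graph $G$ is $f$-subspace choosable over $\Fset$ if and only if every subgraph $H$ of $G$ satisfies
\begin{equation}\label{eq:hall}
|E(H)| \leq \sum_{v \in V(H)}(f(v)-1).
\end{equation}
\end{theorem}

\begin{proof}
The field is infinite, so necessity follows by applying Theorem~\ref{thm:large} to $H$. (If $\C$ is equipped with the bilinear form, the proofs of Lemma~\ref{lemma:forms} and Theorem~\ref{thm:large} apply with the bars omitted.)

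Conversely, suppose that~\eqref{eq:hall} holds. By Hakimi's theorem, $G$ has an orientation with outdegrees $d_v \leq f(v)-1$.
The coefficient of the $f$-bounded monomial $\prod_v z_v^{d_v}$ in $Q_G$ counts the orientations with these outdegrees, so it is positive.
Item~\ref{itm:Q} of Lemma~\ref{lemma:chern} now settles the second case.

If $G$ is bipartite, then negating the variables of one side turns $P_G$ into $\pm Q_G$.
The same monomial thus has a nonzero coefficient in $P_G$, and Item~\ref{itm:P} of Lemma~\ref{lemma:chern} settles the first case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The inequality $\chv(G,\C) \leq \AT(G)$ is Item~\ref{itm:P} of Lemma~\ref{lemma:chern} for a constant function $f$.
For the constant function $k$, condition~\eqref{eq:hall} says that $\mad(G)/2 \leq k-1$, so the formula follows from Theorem~\ref{thm:criterion}.
\end{proof}

\section{Unbalanced Complete Bipartite Graphs}\label{sec:bipartite}

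In this section we prove Theorem~\ref{thm:m}.
We begin with the asymmetric version of the problem studied in~\cite{ChawinH22}.
There, $K_{k,m}$ is called {\em $(n,k)$-subspace choosable} if it is $f$-subspace choosable for the function $f$ that equals $n$ on the side of size $k$ and equals $k$ on the side of size $m$.
The ``only if'' part of the following statement appears in~\cite{ChawinH22}.

\begin{corollary}\label{cor:asym}
For positive integers $n,k,m$, the graph $K_{k,m}$ is $(n,k)$-subspace choosable over $\C$ if and only if $m \leq k(n-1)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:criterion}, it is $(n,k)$-subspace choosable if and only if $ab \leq a(n-1)+b(k-1)$ for all $0 \leq a \leq k$ and $0 \leq b \leq m$.
This always holds for $a<k$, and for $a=k$ it says that $b \leq k(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m}]
Recall that $\chv(K_{k,m},\Fset) \leq k+1$ always holds.
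Corollary~\ref{cor:asym} with $n=k$ gives $m(k,\C)=k^2-k+1$.
If $\Fset$ is infinite and $m>k^2-k$, then $K_{k,m}$ has average degree greater than $2(k-1)$. So Theorem~\ref{thm:main} gives $m(k,\Fset) \leq k^2-k+1 \leq 3k^2$.

Now let $\Fset$ have size $q$, and put $m=3k^2$.
Let $p=1-\prod_{i=1}^{k}(1-q^{-i})$ be the probability that a uniformly random $k \times k$ matrix over $\Fset$ is singular.
For $q \geq 3$ we have $p \leq \sum_{i \geq 1}q^{-i}=1/(q-1) \leq q^{-1/2}$.
For $q=2$ we have $1-p \geq \frac{1}{2} \cdot (1-\sum_{i \geq 2}2^{-i})=\frac{1}{4}$.
In both cases, $p^3 \leq 1/q$.

Choose matrices $M_{i,j} \in \Fset^{k \times k}$, for $1 \leq i \leq k$ and $1 \leq j \leq m$, uniformly and independently at random.
Fix nonzero vectors $x_1,\ldots,x_k \in \Fset^k$. The rows $x_i^T M_{i,j}$ are then uniform and mutually independent.
For each $j$, there is a nonzero $y_j$ with $x_i^T M_{i,j} y_j=0$ for all $i$ precisely when the corresponding $k$ rows form a singular matrix.
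This happens for all $j$ with probability $p^m \leq q^{-k^2}$.

There are fewer than $q^{k^2}$ choices for $x_1,\ldots,x_k$. Hence, for some choice of the matrices, system~\eqref{eq:system} has no solution in nonzero vectors.
By Lemma~\ref{lemma:forms}, $K_{k,m}$ is not $k$-subspace choosable over $\Fset$, as required.
\end{proof}

\end{document}
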